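\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\thref}[1]{Theorem \ref{#1}}
\newcommand{\leref}[1]{Lemma \ref{#1}}
\newcommand{\reref}[1]{Remark \ref{#1}}
\newcommand{\seref}[1]{Section \ref{#1}}

\newcommand{\pd}{\partial}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
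\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\psih}{\hat{\psi}}

\begin{document}
\title[Superintegrability in elliptic and parabolic coordinates]{Quantum superintegrable systems in elliptic and parabolic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all real analytic potentials in the Euclidean plane whose Schr\"odinger operator separates in elliptic or parabolic coordinates and has an additional integral of motion of arbitrary order. They form six families, and an additional integral of order at most four always exists. One family separates in elliptic coordinates but has no additional integral of order two. Up to similarity, exactly two of its members have an integral of order three. These disprove a conjecture of Marchesiello, Post and \v{S}nobl, and they are its only real quantum counterexamples.
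\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

The hidden symmetries of the hydrogen atom and of the harmonic oscillator are almost as old as quantum mechanics. In 1965, Fri\v{s}, Mandrosov, Smorodinsky, Uhl\'{\i}\v{r} and Winternitz \cite{FMSUW} began a systematic search for Schr\"odinger operators in the plane with two independent integrals besides the Hamiltonian. Such operators are now called superintegrable, and there are four families for which both integrals have order two. One integral of order two amounts to separation of variables in Cartesian, polar, parabolic or elliptic coordinates. This leads to the problem of finding all separable potentials with a further integral of higher order, see the surveys \cite{MW,MPW}.

Cartesian and polar coordinates have produced many solutions, often expressed through Painlev\'e transcendents, see for instance \cite{EWY,G,MP,MSW,TW}. In the other two coordinate systems the classification has been studied for order three. Popper, Post and Winternitz \cite{PPW} showed that a potential which separates in parabolic coordinates and has a third-order integral belongs to one of the four families of \cite{FMSUW}. Marchesiello, Post and \v{S}nobl \cite{MPS} proved that in elliptic coordinates a third-order integral imposes a nontrivial linear equation on the potential. They left the classification open and conjectured that here, too, every solution has an additional integral of order two.

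We solve the quantum problem in elliptic and parabolic coordinates for integrals of every order. The answer, \thref{th4.1}, consists of the four families of \cite{FMSUW} and two more. The first of these separates in parabolic coordinates and is obtained from a shifted oscillator by the coupling constant metamorphosis of \cite{HGDR}. The second separates in elliptic coordinates and appears to be new. All its members have an additional integral of order four. It contains the operators
\begin{equation}\label{1.1}
-\Delta+\frac{2}{(x-1)^2}\pm\frac1r+\frac{1}{r(r\mp x)},\qquad r=\sqrt{x^2+y^2},
\end{equation}
which have an integral of order three and no additional integral of lower order. Hence the conjecture of \cite{MPS} is false, and we prove that these are its only real quantum counterexamples. Planck's constant is fixed throughout, and we do not treat the classical problem.

Our construction of integrals resembles Iliev's construction of the Krall--Jacobi algebras of partial differential operators \cite{I}, which in turn builds on a lemma of Reach \cite{R}. There an operator is obtained from a Wronskian expression in the eigenfunctions. This expression is made polynomial in the eigenvalue, with the help of a divisibility condition and an involution, and the eigenvalue is then replaced by the operator. The resulting identity lifts to several variables because it holds with the separation constant as a parameter. We use the Wronskian of the two separated solutions in order to construct integrals. Conversely, a pole of the expression representing an integral yields a Darboux transformation depending polynomially on the energy, and this is the starting point of the classification. The representation of integrals by their action on separated solutions is the canonical form of Kalnins, Kress and Miller \cite{KKM}. We also use the linear compatibility condition of \cite{PW}, which we rederive in a convenient form, and the trivial monodromy criterion of Duistermaat and Gr\"unbaum \cite{DG}.

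\seref{se2} describes the integrals of a separable operator and their symbols. \seref{se3} studies Darboux transformations which exist for all energies. In \seref{se4} we state the classification and show that the list is complete. The fourth-order integrals are constructed in \seref{se5}, and the last section is devoted to the operators \eqref{1.1}.

\section{Separable operators and their integrals}\label{se2}

\subsection{Notations}\label{ss2.1}
Let $H=-\Delta+V$, where $V$ is real-valued and analytic near a point of $\Rset^2$. An \emph{integral} is a differential operator with analytic coefficients which commutes with $H$. We use coordinates $\xi\in\Rset$, $\eta\in i\Rset$ defined by $x\pm iy=h(\xi\pm\eta)$, together with a function $s$, where
\begin{align*}
h(\xi)&=\xi^2/2, & s(\xi)&=\xi^2 &&\text{in the parabolic case},\\
h(\xi)&=\cosh\xi, & s(\xi)&=\cosh^2\xi &&\text{in the elliptic case}.
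\end{align*}
We write $s=s(\xi)$ and $t=s(\eta)$. Then $s-t=h'(\xi+\eta)h'(\xi-\eta)$ and $\Delta=(s-t)^{-1}(\pd_\xi^2-\pd_\eta^2)$. The potential \emph{separates} if
\begin{equation}\label{2.1}
V=\frac{f(\xi)-g(\eta)}{s-t},
\end{equation}
and we choose $f$ and $g$ to be real-valued. In this case
$$K=\pd_\xi^2-f+sH=\pd_\eta^2-g+tH$$
is an integral. An integral is called \emph{additional} if it does not belong to $\Cset[H,K]$. Adding the same function $c_0+c_1s(\cdot)$ to $f$ and $g$ changes $V$ by a constant. We refer to such terms as \emph{trivial}.

The variable $\xi$ will be continued to $\Omega=\Cset$ in the parabolic case and to $\Omega=\Cset/2\pi i\Zset$ in the elliptic case. Accordingly, \emph{rational} will mean rational in $\xi$ or in $e^{\xi}$. The zeros of $s'$ are called \emph{critical points}. Let $\Gamma$ be the group acting on $\Omega$ generated by $\xi\mapsto-\xi$ and, in the elliptic case, also by $\xi\mapsto\xi+i\pi$. The set $s=t$ is the union of the \emph{diagonals} $\xi=\iota(\eta)$, $\iota\in\Gamma$. Replacing $\eta$ by $\iota(\eta)$ is an isometry of the plane. In the elliptic case we also set
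$$u=\cosh\xi,\qquad v=\cosh\eta,\qquad \si=\sinh\xi.$$
We denote by $\cO$ the ring of holomorphic germs at a generic point $(\xi_0,\eta_0)$, and by $\cO_1$ the ring of germs of one variable at a noncritical point.

\subsection{The action on separated solutions}\label{ss2.2}
For parameters $E$ and $\la$ put
$$Q=f-Es+\la,\qquad L_1=\pd_\xi^2-Q,\qquad L_2=\pd_\eta^2-(g-Et+\la).$$
Let $\psi(\xi)$ and $\phi(\eta)$ be arbitrary solutions of $L_1\psi=0$ and $L_2\phi=0$. Then $\psi\phi$ is an eigenfunction of $H$ and $K$ with eigenvalues $E$ and $\la$. For a differential operator $X$ we can therefore write
\begin{equation}\label{2.2}
\Phi=X(\psi\phi)=\sum_{i,j=0}^{1}\Phi_{ij}\,\psi^{(i)}\phi^{(j)},\qquad \Phi_{ij}\in\cO[E,\la].
\end{equation}
We give $E^k\la^l\psi^{(i)}\phi^{(j)}$ the \emph{weight} $2k+2l+i+j$.

\begin{Lemma}\label{le2.1}
The map $X\mapsto\Phi$ is a bijection onto the set of expressions \eqref{2.2}, and the order of $X$ is the largest weight in $\Phi$. The operator $X$ is an integral if and only if
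\begin{equation}\label{2.3}
L_1\Phi=L_2\Phi.
\end{equation}
In this case $[K,X]$ corresponds to $L_1\Phi$.
\end{Lemma}

\begin{proof}
The principal symbols of $H,K$ span the same $\cO$-module as those of $\pd_\xi^2,\pd_\eta^2$. Hence the operators $\pd_\xi^i\pd_\eta^jH^kK^l$ with $i,j\le1$ form a basis over $\cO$ which is compatible with the order. The operators $[H,X]$ and $[K,X]$ correspond to $(H-E)\Phi$ and $(K-\la)\Phi$. It remains to note that $(s-t)(H-E)=L_2-L_1$ and $K-\la=L_1+s(H-E)$.
\end{proof}

Write $\Phi=a\psi+b\psi'$. We regard $a$ and $b$ as functions of $\xi$ with values in the space of expressions $c_0(\eta,E,\la)\phi+c_1(\eta,E,\la)\phi'$, and we denote by $\de$ the action of $L_2$ on this space. We have
\begin{equation}\label{2.4}
L_1(a\psi+b\psi')=(a''+2Qb'+Q'b)\psi+(2a'+b'')\psi'.
\end{equation}
Thus, with $w=2a+b'$, equation \eqref{2.3} becomes
\begin{equation}\label{2.5}
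4Qb'+2Q'b=b'''-2\de b'+\de w,\qquad w'=\de b.
\end{equation}

\subsection{Symbols}\label{ss2.3}
Let $\ep$ be a parameter and set
$$A=\sqrt{s-\ep},\qquad B=\sqrt{t-\ep},\qquad D_1=A\pd_\xi,\qquad D_2=B\pd_\eta.$$
The commuting derivations $D_1,D_2$ act on $\cR=(\cO\otimes\Cset(\ep))[A^{\pm1},B^{\pm1}]$. The covector $p=A\,d\xi+B\,d\eta$ is the general unit covector, and $D_1-D_2$ is proportional to the vector field of free motion. Put $\zeta=p_x-ip_y$ and $J=xp_y-yp_x$. Then
\begin{equation}\label{2.6}
\zeta^{\pm1}=\frac{A\pm B}{h'(\xi\pm\eta)},\qquad -2iJ=h(\xi+\eta)\zeta-h(\xi-\eta)\zeta^{-1}.
\end{equation}
These functions satisfy $2Jp_y=\ep$ in the parabolic case and $J^2+p_x^2=\ep$ in the elliptic case. Together with $p_x^2+p_y^2=1$, this defines a smooth, absolutely irreducible affine curve $C$ over $\Cset(\ep)$. Let $\cA\subset\cR$ be its coordinate ring. Both $D_1$ and $D_2$ restrict to the same derivation $D$ of $\cA$. It is given by $D\zeta=ip_y\zeta$ in the parabolic case and by $D\zeta=iJ\zeta$, $DJ=-p_xp_y$ in the elliptic case. In particular, $D$ has no zeros on $C$.

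Recall that an integral of free motion which is polynomial in $p$ is a polynomial in $p_x,p_y,J$. Hence the principal symbol of an integral $X$ defines an element $P\in\cA$, which we call its \emph{symbol}. It is obtained from the terms of highest weight in $\Phi$ by the substitution $E=-1$, $\la=-\ep$, $\psi^{(i)}\phi^{(j)}\mapsto A^iB^j$. If $DP=0$, these terms represent an element of $\Cset[H,K]$. Therefore
\begin{equation}\label{2.7}
DP\neq0\quad\text{for an additional integral of least order.}
\end{equation}
The principal symbols of such an integral, $H$ and $K$ are thus algebraically independent.

We shall also use that
\begin{equation}\label{2.8}
\{Z\in\cR:(D_1-D_2)Z=0\}=\cA.
\end{equation}
Indeed, $D_1-D_2$ increases the order of a pole at $A=0$ or $B=0$. So after multiplication by a polynomial in $\ep$, an element of the kernel is a polynomial in $p$. Its even and odd parts extend to homogeneous polynomial integrals of free motion.

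Finally, consider the points of $C$ at infinity. Those with $\zeta\in\{0,\infty\}$ correspond to the diagonals: by \eqref{2.6}, each is approached when $\xi\to\iota(\eta)$, for exactly one $\iota\in\Gamma$ and a suitable sign of $A/B$. If $P$ has a pole at such a point, then the terms of highest weight in $\Phi$ have a pole along the corresponding diagonal. In the elliptic case there are no other points at infinity. In the parabolic case there are two more, $\zeta=\pm1$, which are approached when $\xi\to\infty$ or $\eta\to\infty$.

\section{Darboux transformations for all energies}\label{se3}

Let $\cR_1=(\cO_1\otimes\Cset(\ep))[A^{\pm1}]$. The kernel of $\pd_\xi$ on this ring is $\Cset(\ep)$. We call the elements of $\pd_\xi\cR_1$ \emph{exact}. They form a vector space over $\Cset(\ep)$ which is stable under $\pd_\ep$. For $m\geq0$ define
$$\cF_m=s'\cdot\Span\{s^k,\ (s-e)^{m-k-3/2}:\ k=0,1,2,\dots,\ e\in\Cset\}.$$

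\begin{Lemma}\label{le3.1}
If $F\in\cO_1$ and $F/A^{2m+1}$ is exact, then $F\in\cF_m$.
\end{Lemma}

\begin{proof}
For later use, assume more generally that $(F+s'\rho)/A^{2m+1}$ is exact, where $\rho\in\cO_1\otimes\Cset(\ep)$. We can take a primitive of the form $z/A^{2m-1}$, where $z$ is rational in $\ep$, with poles at constants and at $\ep=s$. If a dot denotes $d/ds$, then
$$(s-\ep)\dot z-(m-\tfrac12)z=F/s'+\rho.$$
The left-hand side multiplies the leading coefficient of a pole of order $n$ at $\ep=s$ by $\frac12-m-n\ne0$, so there is no such pole. Expand in partial fractions,
$$z=\sum_{k\ge0} z_k\ep^k+\sum_{e}\sum_{k\ge1}z_{e,k}(\ep-e)^{-k},$$
and do the same with $\rho$. We obtain
\begin{subequations}\label{3.1}
\begin{align}
\dot z_{k-1}&=s\dot z_k-(m-\tfrac12)z_k-\rho_k,\qquad k\geq1,\label{3.1a}\\
(s-e)\dot z_{e,k}-(m-\tfrac12)z_{e,k}&=\dot z_{e,k+1}+\rho_{e,k},\label{3.1b}\\
F/s'&=s\dot z_0-(m-\tfrac12)z_0-\sum_e\dot z_{e,1}-\rho_0.\label{3.1c}
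\end{align}
\end{subequations}
Let $\rho=0$. By descending induction on $k$, each $z_k$ is a polynomial in $s$ and each $z_{e,k}$ is a combination of the functions $(s-e)^{m-j-1/2}$, $j\ge0$. Now apply \eqref{3.1c}.
\end{proof}

The elements of $\cF_m$ which are singular only at critical points are rational. They form the space
\begin{equation}\label{3.2}
\cF_m^0=\begin{cases}
\xi\,\Cset[\xi^2]+\xi^{2m-2}\Cset[\xi^{-2}]&\text{(parabolic)},\\
u\si\,\Cset[u^2]+u\si^{2m-2}\Cset[\si^{-2}]+\si u^{2m-2}\Cset[u^{-2}]&\text{(elliptic)}.
\end{cases}
\end{equation}

Substitute $E=-\ka^2$ and $\la=-\ka^2\ep$, so that $Q=\ka^2A^2+f$. The Riccati equation $Y'+Y^2=Q$ has a unique formal solution $Y_f=\ka A+\cdots$ in $\cR_1((\ka^{-1}))$. It is the usual WKB series $Y_f=U-U'/(2U)$, where $U=\sum_{j\geq0}U_j$,
$$U_0=Q^{1/2},\qquad U_1=\frac{Q'^2}{32Q^{5/2}}+\left(\frac{Q'}{8Q^{3/2}}\right)',$$
and $U_j$ is $Q^{1/2-j}$ times a polynomial in the quotients $Q^{(i)}/Q$, with $2j$ derivatives in each monomial. The terms of degree $l$ in $f$ which come from $U_j$ carry the factor $\ka^{1-2j-2l}$. After integration by parts we find, modulo series with exact coefficients,
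\begin{equation}\label{3.3}
\begin{split}
Y_f-Y_0\equiv{}&\frac{f}{2A}\,\ka^{-1}+\left(-\frac{f^2}{8A^3}+f\Lambda_1\right)\ka^{-3}\\
&+\left(\frac{2f^3+f'^2}{32A^5}+f^2\Lambda_2+f\Lambda_3\right)\ka^{-5}+O(\ka^{-7}).
\end{split}
\end{equation}
Here the $\Lambda_i$ do not depend on $f$. They belong to $A^{-3}\Cset[\ep,A^{-2}]$, since $s''$ and $s'^2$ are polynomials in $s$ of degrees at most $1$ and $2$, respectively.

\begin{Lemma}\label{le3.2}
Let $f,g\in\cO_1$ and $n\in\Zset$, and let $a,b\in\cO_1[\ka,\la]$ be not both zero. Suppose that $\psi\mapsto\chi=a\psi+b\psi'$ carries the solutions of $\psi''=(f+\ka^2s+\la)\psi$ to solutions of $\chi''=(g+\ka^2s+\la+2n\ka)\chi$.
\begin{itemize}
\item[(i)] If $n=0$, then this map is invertible for generic $(\ka,\la)$, and
\begin{equation}\label{3.4}
f-g\in\cF_0,\qquad f^2-g^2\in\cF_1,\qquad 2(f^3-g^3)+f'^2-g'^2\in\cF_2.
\end{equation}
\item[(ii)] If $s=\xi^2$, $f=g$ and $n\neq0$, then $f\in\cF_1$ and $f^2\in\cF_2$.
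\end{itemize}
\end{Lemma}

\begin{proof}
The series $G=a+bY_f$ is nonzero, because $A$ is not rational in $\ep$. The series $Y_f+G'/G$ solves the Riccati equation for $\chi$ and begins with $\ka A$. Hence
$$G'/G=TY_g-Y_f,\qquad T=\exp(-2n\ka^{-1}\pd_\ep).$$

(i) Here $G'/G=O(\ka^{-1})$, so the leading coefficient of $G$ lies in $\Cset(\ep)$. Dividing $G$ by its leading term and taking the logarithm, we see that all coefficients of $Y_g-Y_f$ are exact. Note that if $F/A^{2m+1}$ is exact with $F\in\cO_1$, then so is $F/A^{2k+1}$ for every $k\geq m$. Thus \eqref{3.3} and \leref{le3.1} give the three relations \eqref{3.4} one after another. The matrix expressing $(\chi,\chi')$ through $(\psi,\psi')$ sends $(1,Y_f)$ to $G\cdot(1,Y_g)$ for both signs of $A$, so its determinant is nonzero.

(ii) For $f=0$, the operator $(\pd_\xi\pm\ka\xi)^{|n|}$ is a map of the same kind. The corresponding series $G_0$ has the leading coefficient $(A\pm\xi)^{|n|}$, which is invertible in $\cR_1$. The argument above, applied to $G/G_0$, shows that $(T-1)(Y_f-Y_0)$ has exact coefficients. Since $T-1$ is $\ka^{-1}\pd_\ep$ times an invertible power series in $\ka^{-1}\pd_\ep$, the same is true of $\pd_\ep(Y_f-Y_0)$. By \eqref{3.3}, $f/A^3$ and $f^2/A^5$ are exact.
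\end{proof}

For real potentials the relations \eqref{3.4} almost force $f=g$.

\begin{Lemma}\label{le3.3}
Let $f\neq g$ be rational functions satisfying \eqref{3.4}, whose poles in $\Omega$ are at most double and lie at critical points. Suppose that $f$ is real on $\Rset$ and $g$ is real on $i\Rset$. Then, up to trivial terms,
\begin{align*}
f&=\be\xi^{-2}, & g&=\ga\xi^{-2} &&\text{in the parabolic case},\\
f&=(\be+\ga u)\si^{-2}, & g&=(\be-\ga u)\si^{-2}&&\text{in the elliptic case}.
\end{align*}
\end{Lemma}

\begin{proof}
Put $d=f-g$ and $m=f+g$, so that $d\in\cF_0^0$ and $dm\in\cF_1^0$. Write $\bar F(\xi)=\overline{F(\bar\xi)}$. Since $\bar f=f$ and $\bar g(\xi)=g(-\xi)$, the odd parts of $m$ and $\bar d$ coincide.

In the parabolic case we denote even and odd parts by the indices $0$ and $1$. Then $d_0=c\xi^{-2}$, $d_1$ is a polynomial, $m_1=\bar d_1$, and $d_0m_0+d_1\bar d_1$ is bounded at infinity. If $d_1=0$, then $c\neq0$ and $m=m_0=O(\xi^2)$, which is the assertion. Suppose that $\deg d_1=k\geq1$. Then $c\ne0$ and $\deg m_0=2k+2$. The even part of $4(f^3-g^3)=3m^2d+d^3$ equals $3m_0d_1\bar d_1+O(\xi^{2k+2})$, so it has degree $4k+2$. The even part of $f'^2-g'^2=m'd'$ is $O(\xi^{2k-2})$. This contradicts the third relation in \eqref{3.4}.

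In the elliptic case we decompose under $\Gamma$. The indices $0,1,2,3$ denote the components which transform like $1,u\si,u,\si$, respectively. We have
$$d_0=0,\quad d_1\in u\si\Cset[u^2],\quad d_2=c_2u\si^{-2},\quad d_3=c_3\si u^{-2},\quad m_1=\bar d_1,\quad m_3=\bar d_3.$$
The invariant component of $dm$ vanishes by \eqref{3.2}, that is,
$$d_1\bar d_1+d_2m_2+d_3\bar d_3=0.$$
Only the last term can have a pole of order four at $u=0$, so $d_3=0$. As $d\neq0$, it follows that $d_2\neq0$ and $m_2=-d_1\bar d_1/d_2$. By \eqref{3.2}, $(dm)_3=d_1m_2+d_2\bar d_1$ is $O(e^\xi)$ as $\xi\to+\infty$. If $d_1\ne0$, its first term dominates and grows faster than $e^\xi$. Hence $d_1=0$ and $m=m_0$. Finally, $d_2m_0\in u\,\Cset[\si^{-2}]$ gives $m_0\in\Span\{s,1,\si^{-2}\}$.
\end{proof}

\section{The classification}\label{se4}

\subsection{Statement of the main theorem}\label{ss4.1}
Let $r=\sqrt{x^2+y^2}$, and let $\al,\be,\ga$ be real constants.

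\begin{Theorem}\label{th4.1}
Suppose that $V$ separates in parabolic or elliptic coordinates. Then $H=-\Delta+V$ has an additional integral if and only if, up to an isometry, a dilation $V\mapsto c^2V(cx,cy)$ and an additive constant, $V$ is one of the potentials
\begin{align}
&\al(x^2+y^2)+\frac{\be}{x^2}+\frac{\ga}{y^2},\tag{I}\\
&\al(4x^2+y^2)+\be x+\frac{\ga}{y^2},\tag{II}\\
&\frac1r\left(\al+\frac{\be}{r+x}+\frac{\ga}{r-x}\right),\tag{III}\\
&\frac1r\left(\al+\be\sqrt{r+x}+\ga\sqrt{r-x}\right),\tag{IV}\\
&\frac1r\left(\al+\frac{\be}{r+x}+\ga\sqrt{r-x}\right),\tag{V}\\
&\frac{2}{(x-1)^2}+\frac{\be}{y^2}+\frac{\al}{r}\left(1+\frac{x}{y^2}\right).\tag{VI}
\end{align}
Parabolic coordinates give {\rm(II)--(V)}, and elliptic coordinates give {\rm(I), (III)} and {\rm(VI)}. In every case there is an additional integral of order at most four.
\end{Theorem}

The families (I)--(IV) have two independent integrals of order two besides $H$, see \cite{FMSUW,MPW}. The integrals of (V) and (VI) are constructed in \seref{se5}. In this section we prove that there are no other potentials.

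\begin{Remark}\label{re4.2}
In parabolic coordinates $\xi^2=r+x$ and $-\eta^2=r-x$. For $f=g=\xi^{-2},\xi^4,\xi^6$, formula \eqref{2.1} gives $V=y^{-2}$, $2x$, $4x^2+y^2$. In elliptic coordinates $x=uv$, $y^2=(u^2-1)(1-v^2)$, and $u+v$ is the distance to the focus $(-1,0)$. For $f=g=u^4,u^{-2},\si^{-2},u,u\si^{-2}$ we get
$$V=x^2+y^2+1,\qquad-\frac1{x^2},\qquad\frac1{y^2},\qquad\frac1{u+v},\qquad\frac{x+1}{(u+v)y^2}.$$
If we move the origin to this focus, the last three potentials span (III), and (VI) corresponds to
\begin{equation}\label{4.1}
f=g=-\frac2{u^2}+\frac{\be+\al u^3}{u^2-1}.
\end{equation}
\end{Remark}

\subsection{Auxiliary facts}\label{ss4.2}
Let $X$ be an additional integral of least order $N$, with symbol $P$. The statements about $f$ in this subsection hold also for $g$, by symmetry.

We use the local parameter $\tau=\xi-\xi_1$ at a point $\xi_1\in\Omega$, and $\tau=1/\xi$ or $\tau=e^{\mp\xi}$ at infinity. A function has a \emph{regular expansion} if it is a polynomial in $\log\tau$ whose coefficients are meromorphic germs in $\tau^{1/2}$ at finite points, and in $\tau$ at infinity. We denote by $\ord$ the least exponent of $\tau$ in such an expansion. Regular expansions are preserved by products, derivatives and primitives.

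\begin{Lemma}\label{le4.3}
The function $f$ continues analytically along every path in $\Omega$ avoiding a finite set. Each branch has regular expansions at the points of this set and at infinity. At a noncritical point, each branch is the sum of a holomorphic function and an element of $\cF_1$.
\end{Lemma}

\begin{proof}
By \eqref{2.3}, the series $G=\sum\Phi_{ij}Y_f(\xi)^iY_g(\eta)^j=\ka^NP+\cdots$ satisfies
$$G_{\xi\xi}-G_{\eta\eta}+2Y_fG_\xi-2Y_gG_\eta=0.$$
Since $[\Delta,X]=[V,X]$ has order less than $N$, there is an operator commuting with $\Delta$ which differs from $X$ by terms of order at most $N-2$. Its series $G^0$ satisfies the same equation with $f=g=0$, and $G-G^0=\ka^{N-2}Z_0+\cdots$. Subtract the two equations and use $Y_f=Y_0+f/(2\ka A)+O(\ka^{-2})$. The coefficient of $\ka^{N-1}$ gives
$$2(D_1-D_2)Z_0=-W\,DP,\qquad W=\frac f{A^2}-\frac g{B^2}.$$

Consider the ideal of all $R\in\cA$ such that $RW\in(D_1-D_2)\cR$. It contains $DP\neq0$. It is stable under $D$, because $RW=(D_1-D_2)Z$ implies
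$$(DR)W=(D_1-D_2)(D_1Z-Rf/A^2).$$
As $D$ has no zeros on $C$, the ideal is all of $\cA$. Thus $W=(D_1-D_2)Z$ for some $Z\in\cR$. Since $D_1D_2W=0$, we have $\Theta=D_1D_2Z\in\cA$ by \eqref{2.8}, and
$$\pd_\xi(D_1Z-f/A^2)=\Theta/A.$$
Let $Z_1$ and $\Theta_1$ be the components of $Z$ and $\Theta$ which are odd in $A$ and even in $B$, evaluated at $\eta=\eta_0$. Then $\Theta_1/A$ is a $\Cset(\ep)$-linear combination of rational functions of $\xi$, whose poles in $\Omega$ lie where $s=s(\eta_0)$. Therefore $R_1=D_1Z_1-f/A^2$ is a $\Cset(\ep)$-linear combination of primitives of such functions, and
$$Z_1'=(f+A^2R_1)/A^3.$$

We can now apply \eqref{3.1} with $m=1$, $F=f$ and $s'\rho=A^2R_1$. It expresses $f$ by finitely many quadratures, starting from rational functions and finitely many roots $(s-e)^{1/2}$. This proves the first two assertions. At a given noncritical point we may assume that $\rho$ is holomorphic, by moving $\eta_0$. Then the $z_k$ are holomorphic there. By \eqref{3.1b}, each $z_{e,k}$ is a holomorphic function plus a combination of the functions $(s-e)^{1/2-j}$, $j\geq0$. The last assertion follows from \eqref{3.1c}.
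\end{proof}

The coefficients of any integral can be continued as well. Write it in terms of $\pd_\pm=\pd_x\pm i\pd_y$. The coefficients $c_0,\dots,c_k$ of the terms of order $k$ satisfy equations
$$\pd_-c_j+\pd_+c_{j-1}=r_j,\qquad 0\le j\le k+1,\qquad c_{-1}=c_{k+1}=0,$$
where the $r_j$ are differential polynomials in $V$ and in the coefficients of the terms of higher order. These equations express $\pd_-^{j+1}c_j$ and $\pd_+^{k-j+1}c_j$, and hence all derivatives of order $k+1$, through derivatives of the right-hand sides. So the $c_j$ are found by quadratures. Keep $\eta$ in a small disc around $\eta_0$. It follows that the $\Phi_{ij}$ continue in $\xi$ along every path avoiding the singular points of $f$ and the diagonals. At these places and at infinity they have regular expansions, with coefficients holomorphic in $\eta$.

\begin{Lemma}\label{le4.4}
Every branch of $f$ is holomorphic at the noncritical points. At a critical point, either $\ord f=-2$ or $\ord f\geq0$.
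\end{Lemma}

\begin{proof}
Let $\omega=\ord f<0$ at $\xi_1\in\Omega$. By \leref{le4.3}, a singularity at a noncritical point would have negative half-integer order. So it is enough to show that $\omega=-2$.

Let $b_*$ be the component of weight $N-1$ of the coefficient $b$ in \eqref{2.5}. It is holomorphic at $\xi_1$, and we claim that $k=\ord b_*$ is $0$ or $1$. Write $P=P_0+AP_1$ with $P_0,P_1\in\cO[\ep,B]$, so that $b_*$ corresponds to $P_1$. From $D_1P=D_2P$ we get $D_2P_0=A^2\pd_\xi P_1+s'P_1/2$. If $P_1=O(\tau^2)$, then $DP=D_2P$ vanishes for $\xi=\xi_1$ and all $\eta$. Since the point \eqref{2.6} of $C$ moves with $\eta$, this contradicts \eqref{2.7}.

Suppose that $\omega<-2$, and let $\mu=\ord b\le1$. As $4\mu+2\omega\neq0$, the left-hand side of the first equation in \eqref{2.5} has order $\mu+\omega-1$. The right-hand side has order at least $\mu-3$, a contradiction.

Suppose that $-2<\omega<0$, and let $\nu=\ord b'''$. Then $b'$, $b$ and $w$ have orders at least $\min(0,\nu+2)$, $\min(0,\nu+3)$ and $\min(0,\nu+4)$. Equation \eqref{2.5} gives $\nu\geq\min(\omega-1,\nu+\omega+2)$, so $\nu\geq\omega-1$. Hence $b'$, $b$ and $w$ have orders greater than $\omega$. In the component of weight $N-1$ of \eqref{2.5}, the third derivative $b_*'''$ is holomorphic. It follows that $\ord(4fb_*'+2f'b_*)>\omega$. But this order equals $\omega+k-1\leq\omega$, since $4k+2\omega\ne0$.
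\end{proof}

\begin{Lemma}\label{le4.5}
Let $\Phi$ represent an integral, for some branches of $f$ and $g$. Suppose that its expansion in $\tau=\xi-\eta$ has negative order. Then $f$ and $g$ satisfy \eqref{3.4}, and the leading coefficient of the matrix $(\Phi_{ij})$ is invertible for generic $(E,\la)$.
\end{Lemma}

\begin{proof}
Let $R_{ij}(\eta)\tau^{-m}\log^k\tau$ be the leading term, where $m>0$. In the variables $(\tau,\eta)$ the operator $\pd_\xi^2-\pd_\eta^2$ becomes $2\pd_\tau\pd_\eta-\pd_\eta^2$. The coefficient of $\tau^{-m-1}\log^k\tau$ in \eqref{2.3} therefore shows that $\chi_0\phi+\chi_1\phi'$ is constant for all $\psi,\phi$, where $\chi_j=\sum_iR_{ij}(\eta)\psi^{(i)}(\eta)$. This means that $\chi_0=-\chi_1'$ and $L_2\chi_1=0$. Now apply \leref{le3.2}~(i) to the map $\psi\mapsto\chi_1$.
\end{proof}

\subsection{Proof of the necessity}\label{ss4.3}
By \eqref{2.7}, $P$ has a pole at some point of $C$ at infinity. We distinguish two cases.

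\medskip
\noindent\textbf{Case 1: no pole of $P$ corresponds to a diagonal.}
Then the coordinates are parabolic, and $P$ is unbounded as $\xi\to\infty$ for one sign of $A$. Let $b_\infty\,\xi^{n-1}\log^k\xi$ be the leading term of $b$ at infinity. If $n\le0$, then $\xi b$, $w$ and $a$ grow at most like a power of $\log\xi$. This makes the algebraic function $P$ bounded. Hence $n\geq1$, and
$$w=(\de b_\infty/n+o(1))\,\xi^n\log^k\xi.$$
If $f$ were not $O(\xi^2)$, the left-hand side of the first equation in \eqref{2.5} would dominate the right-hand side. So $f=O(\xi^2)$, and likewise $g=O(\eta^2)$.

After subtracting a trivial term we have $f=o(\xi^2)$. With $E=-\ka^2$, the leading terms in \eqref{2.5} give
$$(\de-2n\ka)(\de+2n\ka)b_\infty=0.$$
Thus $\de$ has an eigenvector, polynomial in $\ka$ and $\la$, with eigenvalue $2n\ka$ or $-2n\ka$. By Lemmas \ref{le3.2}~(ii) and \ref{le4.4} we have $g\in\cF_1^0$ and $g^2\in\cF_2^0$. Together with the bounds at $0$ and at infinity, the first relation gives $g=c_{-2}\eta^{-2}+c_0+c_1\eta$. The second gives $c_{-2}c_1=0$. In particular $g=o(\eta^2)$, so the same conclusion holds for $f$. We obtain (III), (IV) or (V).

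\medskip
\noindent\textbf{Case 2: a pole of $P$ corresponds to a diagonal.}
After an isometry, this diagonal is $\xi=\eta$. We proceed in five steps.

\smallskip
\emph{Step 1: reduction to $f=g$.}
Continue $f$ to $\eta_0$ along any path in $\Omega$. The symbol $P$ does not change, so \leref{le4.5} applies to every such branch. By \leref{le4.4}, the functions $f-g$ and $f^2-g^2$ lie in the spaces \eqref{3.2}, so they are rational. If $f\ne g$ for some branch, it follows that $f$ and $g$ are rational. If $f=g$ for all branches, then $f$ is single-valued and has regular expansions, so it is again rational. In the first situation \leref{le3.3} gives (III), after the isometry $\eta\mapsto\eta+i\pi$ in the elliptic case. We may therefore assume that $f=g$. This function is real on $\Rset$ and on $i\Rset$, so it is even.

Let $\Gamma_f\subset\Gamma$ be the stabilizer of $f$. As a coordinate on $\Omega/\Gamma_f$ we take $z=s$ if $\Gamma_f=\Gamma$, and $z=u$ otherwise. The latter happens only in the elliptic case.

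\smallskip
\emph{Step 2: an integral which is rational in $z$.}
The continuation of $X$ along a loop is an integral of $H$ with the same principal symbol. By the minimality of $N$, it differs from $X$ by an element of $\Cset[H,K]$. Hence the coefficients of $[K,X]$ are single-valued, and therefore rational in $\xi$. Its symbol $DP$ has a pole along $\xi=\eta$.

The group $\Gamma_f$ acts on the solutions of \eqref{2.3} through the variable $\xi$ alone. From now on, let $\Phi$ represent an isotypic component of $[K,X]$ which has a pole along $\xi=\eta$. After division by suitable factors from $\{1,\xi\}$ or $\{1,u,\si,u\si\}$, its coefficients $a$ and $b$ become rational functions of $z$.

Suppose that $z=u$ and that $\Phi$ has a pole along $\xi=\pm\eta+i\pi$. Then Lemmas \ref{le4.5} and \ref{le3.3} apply to the distinct functions $f(\xi)$ and $f(\xi+i\pi)$, and we obtain (III). So we may assume that the only pole of $\Phi$ which depends on $\eta$ is $z=z(\eta)$. We fix generic numerical values of $E$ and $\la$. By \leref{le4.5}, the leading coefficient of $(\Phi_{ij})$ at this pole is invertible.

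\smallskip
\emph{Step 3: a lower bound.}
Consider a fixed point of $\Omega$, or a point at infinity, with local parameter $\tau$. Let $\ell$ be the ramification index of $z$ there. Write $b=\sum b_k\tau^k$ and $w=\sum w_k\tau^k$, and let $M_n$ be the complex span of all $b_k,w_k$ with $k\le n$. We claim that
\begin{equation}\label{4.2}
\dim M_n\geq 2n/\ell-O(1).
\end{equation}

Let $\hat z$ be a M\"obius transform of $z$ which vanishes at the point. After the division in Step 2, the matrix $(\Phi_{ij})$ is the sum of
$$\sum_{k=1}^mR_k(\eta)\,(\hat z-\hat z(\eta))^{-k},\qquad\det R_m\neq0,$$
and of a rational function with fixed poles of bounded orders. The Laurent coefficients of the latter span a finite-dimensional space. The coefficient of $\hat z^j$, $j\geq0$, in the former is $-\cP(\hat z(\eta)^{-j-1})$, where
$$\cP=\sum_{k=1}^m\frac{R_k}{(k-1)!}\left(\frac{d}{d\hat z(\eta)}\right)^{k-1}.$$
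Since $R_m$ is invertible, $\cP$ has a finite-dimensional kernel on row vectors. So the rows of these coefficients, two for each $j$, satisfy only finitely many independent linear relations. Modulo a fixed finite-dimensional space, the rows with $j\le n/\ell-O(1)$ belong to $M_n$. This proves \eqref{4.2}.

\smallskip
\emph{Step 4: growth at infinity.}
Let $q\geq2$ be the order of the pole of $Q$ at infinity, in the parameter $\tau$. In the elliptic case $\pd_\xi=-\tau\pd_\tau$, and \eqref{2.5} gives
$$-kw_k=\de b_k,\qquad (q-2k)b_k\in\Span\{b_j\ (j<k),\ \de b_{k-q},\ \de w_{k-q}\}.$$
By induction, $M_n$ is contained in the span of $\de^jb_{q/2}$ and $\de^jw_0$ with $j\le2n/q+O(1)$, where $b_{q/2}=0$ if $q$ is odd. Hence $\dim M_n\le4n/q+O(1)$, and \eqref{4.2} gives $q\le2\ell$. In other words, $f=O(z^2)$.

In the parabolic case $\pd_\xi=-\tau^2\pd_\tau$, and
$$-kw_k=\de b_{k+1},\qquad (q-2k)b_k\in\Span\{b_j\ (j<k),\ \de b_{k-q},\ \de w_{k+1-q}\}.$$
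If $q>2$, the same argument gives $\dim M_n\leq4n/(q-2)+O(1)$. Since $\ell=2$, we get $q\le6$.

We combine these bounds with \leref{le4.4} and omit trivial terms. In the parabolic case $f\in\Span\{\xi^{-2},\xi^4,\xi^6\}$, which is (II). In the elliptic case with $z=s$ we have $f\in\Span\{u^4,u^{-2},\si^{-2}\}$, which is (I). If $z=u$, then
\begin{equation}\label{4.3}
f=c_1u+\frac{\be+\al u}{u^2-1}+\frac{c_{-1}}{u}+\frac{c_{-2}}{u^2},
\end{equation}
and $f$ is not even in $u$. If $f$ is regular at $u=0$, this is (III). Otherwise $c_{-2}\neq0$ by \leref{le4.4}.

\smallskip
\emph{Step 5: the pole at $u=0$.}
Let $\tau=\xi-i\pi/2$, so that $u=i\sinh\tau$ and $\ell=1$. Now \eqref{2.5} gives $kw_k=\de b_{k-1}$ and
$$(k-1)\bigl(k(k-2)+4c_{-2}\bigr)b_k\in\Span\{b_j\ (j<k),\ \de b_{k-2},\ \de w_{k-3}\}.$$
So there is $n_0$ such that $M_n\subset\sum_{j\le n/2+O(1)}\de^jM_{n_0}$. By \eqref{4.2}, the finitely generated $\Cset[\de]$-module $M=\Cset[\de]M_{n_0}$ has rank at least four. Hence $\dim M/\de M\geq4$. Applying the linear functionals on $M/\de M$ to $(b,w)$, we obtain four independent Laurent series solutions of the scalar system
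$$b'''=4Qb'+2Q'b,\qquad w'=0.$$
They converge, since the singular point is regular. The solutions of the first equation are spanned by the products of two solutions of $\psi''=Q\psi$. Therefore the local monodromy of $\psi''=Q\psi$ is $\pm1$. By continuity this holds for all $E$ and $\la$, and we take $E=0$.

If the monodromy were $-1$, the exponents would be $\frac12\pm n$ with a positive integer $n$. But then the coefficient of the logarithm in the Frobenius solution is a polynomial in $\la$ of degree exactly $n$, which is impossible. So all solutions are single-valued for all $\la$. By \cite[Proposition 3.3]{DG}, this happens if and only if $f=m(m+1)\tau^{-2}+\cdots$ for a positive integer $m$ and the odd part of $f$ is $O(\tau^{2m+1})$. The odd part of \eqref{4.3} is
$$c_{-1}u^{-1}+(c_1-\al)u-\al u^3-\cdots,$$
and it is not zero. Hence $c_{-1}=0$, $c_1=\al\neq0$, $m=1$ and $c_{-2}=-2$. We arrive at \eqref{4.1}, that is, at (VI). \qed

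\section{Integrals of order four}\label{se5}

We complete the proof of \thref{th4.1} by writing down solutions of \eqref{2.3} which are polynomial in $E$ and $\la$.

\subsection{The family (V)}\label{ss5.1}
Here $f=c\xi^{-2}$ and $g=c_0+c_1\eta$. Put $E=-\ka^2$ and $k(\eta)=\ka\eta+c_1/(2\ka)$, and define
\begin{align*}
\psi_+&=(\la+\ka+2\ka^2\xi^2)\psi+2\ka\xi\psi',\\
\phi_+&=(\pd_\eta+k)^2\phi=\left(\la+c_0+\ka+2\ka^2\eta^2+2c_1\eta+\frac{c_1^2}{4\ka^2}\right)\phi+2k\phi'.
\end{align*}
By \eqref{2.4} we have $L_1\psi_+=4\ka\psi_+$ and $L_2\phi_+=4\ka\phi_+$. So $\Psi(\ka)=\psi_+\phi_+$ satisfies \eqref{2.3}. We average over the involution $\ka\mapsto-\ka$ and remove the pole at $\ka=0$:
$$\Phi=\frac{\Psi(\ka)+\Psi(-\ka)}{2}-\frac{c_1^2\la}{4\ka^2}\,\psi\phi.$$
This is a polynomial in $E$ and $\la$ of weight four which contains $\psi'\phi'$. By \leref{le2.1} it represents an additional integral of order four.

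\subsection{The family (VI)}\label{ss5.2}
Let $f=g$ be given by \eqref{4.1}. In this subsection primes denote derivatives with respect to $u$. We write $L=\pd_\xi^2-Q$, $\psih=(u^2-1)\psi'$, $\mu=\be-\la$, and
\begin{equation}\label{5.1}
q(u)=(u^2-1)Q=2u^{-2}+\mu-2+(\la+E)u^2+\al u^3-Eu^4.
\end{equation}
For a function $c(u)$, formula \eqref{2.4} reads
\begin{equation}\label{5.2}
\begin{split}
L(c\psi)&=\bigl((u^2-1)c''+uc'\bigr)\psi+2c'\psih,\\
L(c\psih)&=(2qc'+q'c)\psi+\bigl((u^2-1)c''+3uc'+c\bigr)\psih.
\end{split}
\end{equation}
In a product $\chi\otimes\tilde\chi$, the second factor is taken with $(v,\phi)$ in place of $(u,\psi)$. We set $\chi\wedge\tilde\chi=\chi\otimes\tilde\chi-\tilde\chi\otimes\chi$ and $\Box=L_1-L_2$. Define $\nu=1+2\mu$ and
$$\chi_1=u^{-1}\psi,\qquad\chi_2=u^{-2}\psih-(u^{-3}+\mu u^{-1})\psi,\qquad\chi_3=(2Eu^2-\al u)\psi.$$
The construction starts from the divided Wronskian
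$$\cW_0=\frac{\psi\wedge\psih}{u-v},\qquad \cW=\cW_0-\chi_1\otimes\chi_1.$$

\begin{Proposition}\label{pr5.1}
The expression
\begin{equation}\label{5.3}
\Phi=L_1(L_1-\nu)\cW+2L\chi_1\otimes\chi_2-\bigl(2\al\chi_1+(L-\nu)\chi_3\bigr)\otimes\psi
\end{equation}
represents an additional integral of order four for the potential {\rm(VI)}.
\end{Proposition}

\begin{proof}
When we compute $\Box\cW_0$ by \eqref{5.2}, all terms containing $\psih$ cancel, and
\begin{align*}
\Box\cW_0&=\left(\frac{2(q(u)-q(v))}{(u-v)^2}-\frac{q'(u)+q'(v)}{u-v}\right)\psi\otimes\psi\\
&=4\chi_1\wedge(u^{-3}\psi)+\chi_3\wedge\psi.
\end{align*}
Formulas \eqref{5.1} and \eqref{5.2} also give
\begin{subequations}\label{5.4}
\begin{align}
4u^{-3}\psi&=(1-2\mu)\chi_1-2\chi_2-L\chi_1,\label{5.4a}\\
(L-\nu)\chi_2&=2(\mu^2-\la-E)\chi_1-\al\psi.\label{5.4b}
\end{align}
\end{subequations}
Since $L\chi_1\wedge\chi_1=\Box(\chi_1\otimes\chi_1)$, equation \eqref{5.4a} yields
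$$\Box\cW=2\chi_2\wedge\chi_1+\chi_3\wedge\psi.$$
Equation \eqref{5.4b} yields
$$(L_1-\nu)(\chi_2\wedge\chi_1)=\al\,\chi_1\wedge\psi-\Box(\chi_1\otimes\chi_2).$$
Finally, $L_1(\chi\wedge\psi)=\Box(\chi\otimes\psi)$ for every $\chi$, because $L\psi=0$. The last three identities show that $\Box\Phi=0$.

The operator $L$ raises the weight by at most one, so \eqref{5.3} is a polynomial in $E,\la$ of weight at most four. In its component of weight four, the coefficient of $\psih\otimes\psih$ is $-4\la(u-v)^{-2}$. The assertion follows from \leref{le2.1}.
\end{proof}

\begin{Remark}\label{re5.2}
Identity \eqref{5.4b} holds because the coefficient of $u^{-2}$ in \eqref{5.1} is $2$ and the terms $u^{\pm1}$ are absent. This is the trivial monodromy condition found in Step 5. In the usual units the first term of (VI) is $\hbar^2/(x-1)^2$, so its coefficient is tied to Planck's constant.
\end{Remark}

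\section{An explicit example}\label{se6}

We now find the members of (VI) which have an integral of order three. For $\al=0$ the potential is a translate of one in (I), so we assume that $\al\neq0$.

\begin{Theorem}\label{th6.1}
The potential {\rm(VI)} with $\al\neq0$ has no additional integral of order less than three. It has an integral of order three if and only if $\be=1$ and $\al=\pm1$.

Consequently, up to the transformations in \thref{th4.1}, the two operators \eqref{1.1} are the only ones which separate in elliptic coordinates and have an integral of order three, but no additional integral of order two.
\end{Theorem}

In this section the origin is placed as in (VI), and $J=xp_y-yp_x$ refers to this origin. We describe operators by their Weyl symbols. The parts of an integral which are even and odd in $p$ commute with $H$ separately. So for order $N\le3$ we may take the Weyl symbol to be $P+G$, with $P$ and $G$ homogeneous in $p$ of degrees $N$ and $N-2$. The vanishing of the Moyal bracket with $p_x^2+p_y^2+V$ means that $P$ is a polynomial in $p_x,p_y,J$, that
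\begin{equation}\label{6.1}
2p\cdot\nabla G=\nabla V\cdot\nabla_pP,
\end{equation}
and, for $N=3$, that
\begin{equation}\label{6.2}
G(x,y,\nabla)V=\tfrac14P(x,y,\nabla)V.
\end{equation}
In \eqref{6.2} the derivatives are placed to the right of the coefficients.

\subsection{The third-order integral}\label{ss6.1}
Let $\al=\be=1$, and let $\theta$ be the polar angle. Put
$$c=\cos\theta,\qquad n=\sin\theta,\qquad S=\frac1{1-c},\qquad T=3S-\frac32.$$
Then $V=2(x-1)^{-2}+r^{-1}+Sr^{-2}$, and the integral is given by
\begin{equation}\label{6.3}
\begin{split}
P&=2J^3-3J^2p_y,\\
G&=\left(\frac{6y^2}{(x-1)^2}+cT\right)J+nT\,p_x+\left(\frac{21}4-\frac92S+\frac32c\right)p_y.
\end{split}
\end{equation}
To verify this, we use $cS=S-1$, $n^2S=1+c$, $S'=-nS^2$, and
\begin{gather*}
\pd_x(Sr^{-2})=r^{-3},\qquad\pd_y(Sr^{-2})=-n(S+S^2)r^{-3},\qquad p\cdot\nabla\theta=Jr^{-2},\\
P(x,y,\nabla)=2(\pd_\theta^3+3r\pd_r\pd_\theta-2\pd_\theta)-3(\pd_\theta^2+r\pd_r)\pd_y.
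\end{gather*}
Both sides of \eqref{6.1} are then equal to
$$\frac{24y}{(x-1)^3}J(J-p_y)+\frac{3J}{r^2}\Bigl((2S'+n)J-(2S+c)p_x-(3S'+n)p_y\Bigr),$$
and both sides of \eqref{6.2} are equal to
$$\frac{24y^3}{(x-1)^5}-\frac{3n}{4r^2}(4S^3-6S^2+3)+\frac{9n}{4r^3}(2S^3-S^2-S).$$
These are algebraic identities in $x,y,r$. Replacing $r$ by $-r$, with $x$ and $y$ fixed, gives the integral for $\al=-1$, $\be=1$.

\subsection{Proof of the remaining assertions}\label{ss6.2}
Let $X$ be an additional integral of least order $N$, and suppose that $N\le3$. For the function \eqref{4.1}, the difference $f(\xi)-f(\xi+i\pi)=2\al u^3\si^{-2}$ is not in $\cF_0$. By \leref{le4.5}, $P$ is regular at the two points of $C$ which correspond to the diagonals $\xi=\pm\eta+i\pi$.

With the present origin, $C$ is given by $J(J-2p_y)=\ep-1$. At these two points $\zeta^{\pm1}$ has a simple pole, and $J\zeta^{\pm1}$ is a nonzero constant multiple of $\ep-1$. The powers of $\ep-1$ are linearly independent over $\Cset$, so $P$ contains only monomials $J^k\zeta^l$ with $|l|\le k$. Modulo the symbols of $H$ and $K$, this leaves
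$$P=c_1J,\qquad P=c_1J^2+c_2Jp_x,\qquad P=J^2(c_1J+c_2p_x+c_3p_y)+c_4J(p_x^2+p_y^2)$$
for $N=1,2,3$, respectively.

On the two halves of the line $y=0$ we have $V=\ga y^{-2}+O(1)$ with $\ga=\be\pm\al$, and at least one of these values is nonzero. The terms of \eqref{6.1} which contain $p_y$ determine the $y$-derivatives of the coefficients of $G$ one after another, and they give $G=O(y^{-2})$. The remaining term then shows that $\pd P/\pd p_y=0$ for $y=p_y=0$. Hence $c_4=0$.

The same argument at the line $x=1$ shows that $\pd P/\pd p_x=0$ for $x=1$, $p_x=0$. For $N\le2$ this gives $P=0$, a contradiction. For $N=3$ it gives $c_2=0$ and $3c_1+2c_3=0$. So we may take $P$ as in \eqref{6.3}.

On $y=0$ we now have $P=(2x^3-3x^2)p_y^3$. By \eqref{6.1}, the coefficient of $p_y$ in $G$ is $\frac32(2x^3-3x^2)\ga y^{-2}+O(y^{-1})$. Comparing the coefficients of $y^{-5}$ in \eqref{6.2}, we find $\ga^2=2\ga$. Thus $\be+\al$ and $\be-\al$ belong to $\{0,2\}$. Since $\al\neq0$, we conclude that $\be=1$ and $\al=\pm1$. The last assertion of \thref{th6.1} follows from \thref{th4.1}. \qed

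\end{document}
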